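\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ub}{\bar\upsilon}
\allowdisplaybreaks

\title[Exact decay of eigenfunctions for long-range hopping]{The direct step property and the exact decay of eigenfunctions in the one-dimensional long-range Anderson model}
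\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $H=T+V$ on $\ell^2(\Z)$. The potential $V$ is i.i.d.\ with a bounded, compactly supported density. The operator $T$ is convolution with a regular kernel $t$ which decays like $|x|^{-r}$, $r>1$, or subexponentially, for instance like $e^{-\sqrt{|x|}}$. Yeung and Oono conjectured in 1987 that the eigenfunctions decay at the same rate as $t$. We determine this decay for all eigenfunctions and every strength of the disorder. At typical sites the conjecture is true: the ratio $\varphi(x)/t(x)$ has a limiting empirical distribution without an atom at zero. At rare resonant sites the ratio is at least of order $|x|$, and it is eventually smaller than $|x|^{1+\eps}$ everywhere. For power laws the typical decay exponent is therefore $r$, while the best pointwise exponent is $r-1$. The proof rests on a direct step formula for the Green function, $G(0,x)\approx-t(x)\chi_0\chi_x$, where $\chi$ is a stationary field which does not vanish. The examples include all discrete fractional Laplacians on $\Z$.
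\end{abstract}

\maketitle

\section{Introduction}

The decay of a bound state depends on how the particle moves. With nearest-neighbour steps it must tunnel through every intermediate site. If long jumps are allowed, a single jump may be cheaper than any tunnelling path, and the bound state should inherit the tail of the jump kernel. Cygan, Kaleta, Schilling and \'Sliwi\'nski \cite{CKSS} build their analysis of Markov chains killed by confining potentials on a precise form of this principle, the \emph{direct step property} (DSP)
\[
\sum_zP(x,z)P(z,y)\le CP(x,y).
\]
It collapses sums over long paths to a single step. This gives factorized heat kernel estimates, and it underlies the ground state bound $\varphi_0(x)\asymp p(x,x_0)/V(x)$, which goes back to \cite{CKS}. Here we apply the same principle to disordered systems. The eigenfunctions now change sign, the potential does not confine, and the eigenvalues are dense.

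\medskip
Our setting is the long-range Anderson model
\begin{equation}\label{eq:H}
(Hf)(x)=\sum_{y\in\Z}t(x-y)f(y)+V(x)f(x),\qquad f\in\ell^2(\Z),
\end{equation}
with an even real kernel $t$ and i.i.d.\ variables $V(x)$. The kernel is a power law or is subexponential, see (A1) and (A2) below. The disorder may be arbitrarily weak.

On the basis of numerical experiments, which included $t(x)=e^{-\sqrt{|x|}}$ and $t(x)=|x|^{-3}$, Yeung and Oono \cite{YO} made a conjecture which we take in the formulation of \cite{SWY}. It concerns kernels which decay faster than $1/|x|$ but more slowly than any exponential, and it has two parts. The first says that $H$ has pure point spectrum. The second says that the eigenfunctions decay at the same rate as $t$.

Much is known about the first part. Simon and Spencer \cite{SS} used trace class decoupling to exclude absolutely continuous spectrum. Aizenman and Molchanov \cite{AM} proved localization at large disorder, and Jak\v si\'c and Molchanov \cite{JM} treated a class of one-dimensional models with $r>8$. Very recently Jiang and Shi \cite{JS1} obtained localization for power-law hopping at every disorder strength; see also \cite{JS2}. For Bernoulli potentials and exponentially decaying hopping we refer to \cite{LSZ}.

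The results we know on the second part are upper bounds. Polynomial bounds at large disorder appear in \cite{AM,Shi,DMR,AOM}. For the fractional Laplacian, where $r=1+2\alpha$, the estimate in \cite{DMR} gives $|\varphi(x)|\le C|x|^{-\alpha+\eps}$. For $|t(x)|\le e^{-\varkappa\log^\rho(1+|x|)}$ and large disorder, Shi, Wen and Yan \cite{SWY} give a partial answer to the conjecture by proving a bound of the same form with a smaller constant $\varkappa$. We know of no lower bound of the order of the hopping and of no asymptotic formula, even at large disorder. This paper settles the second part for the kernels and potentials described above.

\subsection*{Exact decay of eigenfunctions}
Theorem \ref{th:main} shows that, almost surely, every eigenfunction $\varphi$ has the following properties. Outside a set of sites of arbitrarily small upper density, $|\varphi(x)|$ is bounded above and below by constant multiples of $|t(x)|$. The ratio $\varphi/t$ even has a limiting empirical distribution. The exceptional sites cannot be removed, because
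\[
\limsup_{|x|\to\infty}\frac{|\varphi(x)|}{|x|\,|t(x)|}>0
\qquad\text{and}\qquad
\lim_{|x|\to\infty}\frac{|\varphi(x)|}{|x|^{1+\eps}|t(x)|}=0\quad(\eps>0).
\]
For subexponential kernels the factor $|x|$ is invisible on the logarithmic scale, and $\varphi$ has exactly the rate of $t$, including the constant in the exponent. For power laws the conjectured exponent $r$ is correct at typical sites, but it is false as a pointwise bound.

\subsection*{A direct step formula for the Green function}
These facts come from Theorem \ref{th:green}. For almost every energy $E$, and for $x$ outside a set of density zero,
\begin{equation}\label{eq:intro}
G(0,x)=-t(x)\big(\chi_0\chi_x+o(1)\big),\qquad \chi_x\ne0 .
\end{equation}
Formally $\chi=(H-E)^{-1}\one$, which is the landscape function of Filoche and Mayboroda \cite{FM} taken inside the spectrum. Formula \eqref{eq:intro} describes a particle which moves near $0$, makes one direct step, and then moves near $x$. The factor $\chi_x$ plays the part of $1/V(x)$ in the ground state bound of \cite{CKS,CKSS}. Positivity is not available, so we have to prove separately that cancellations do not destroy the leading term (Proposition \ref{pr:nonzero}).

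\subsection*{Methods and scope}
In \cite{CKSS} the growth of the potential suppresses paths with many steps. Here the disorder has to do this, which requires quantitative localization estimates. We prove them in Section \ref{sec:res}. They also give pure point spectrum, but for power laws we do not claim that conclusion as new. The Hilbert--Schmidt factorization of the coupling across a cut refines the trace class idea of \cite{SS}, and such factorizations are also used in \cite{JS1}. The induction on scales and the finite-volume argument follow the patterns of \cite{FS} and \cite{ASFH}. One-big-jump estimates go back at least to \cite{CNW}; see \cite{CS,DMR} for their use with two-point functions. Counting resonances is an idea from \cite{AW13}.

We do not treat singular single-site distributions, irregular kernels, or borderline kernels such as $e^{-|x|/\log|x|}$. Our constants depend on the eigenfunction, so we make no claim about dynamical localization.

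\subsection*{Overview}
Section \ref{sec:prel} contains the assumptions and the basic tools. In Section \ref{sec:res} we estimate resolvents and construct $\chi$. Formula \eqref{eq:intro} is proved in Section \ref{sec:green} and applied to eigenfunctions in Section \ref{sec:eig}. Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prel}

\subsection*{Assumptions}
Throughout, the even kernel $t:\Z\to\R$ satisfies either (A1) or (A2), and the potential satisfies (B).
\begin{itemize}
\item[\textbf{(A1)}] There are $r>1$ and $C$ such that, for all large $n$,
\[
C^{-1}n^{-r}\le|t(n)|\le Cn^{-r},\qquad |t(n+1)-t(n)|\le Cn^{-r-1}.
\]
\item[\textbf{(A2)}] For all large $n$ we have $t(n)=c_te^{-\Phi(n)}$ with $c_t\neq0$. Here $\Phi:[0,\infty)\to(0,\infty)$ is non-decreasing, $\Phi(u)/u^\beta$ is non-increasing for some $\beta\in(0,1)$, and $\Phi(2u)-\Phi(u)\to\infty$ as $u\to\infty$.
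\item[\textbf{(B)}] The $V(x)$ are i.i.d.\ with a bounded, compactly supported density $\varrho$.
\end{itemize}
We put $\beta=0$ under (A1), $r=2$ under (A2), and $\gamma=(r-1)/2$ in both cases. Under (A2),
\begin{equation}\label{eq:Phi}
0\le\Phi(v)-\Phi(u)\le\beta(v-u)\Phi(u)/u,\qquad 0<u\le v,
\end{equation}
and $\Phi(u)\le\Phi(1)u^\beta$ for $u\ge1$. Hence in both cases, for large $|x|$,
\begin{equation}\label{eq:flat}
\big|t(x+j)/t(x)-1\big|\le C|j|\,|x|^{\beta-1},\qquad |j|\le\tfrac12|x|^{1-\beta}.
\end{equation}

\subsection*{The direct step property}
Under (A2) we need the DSP for small powers of the kernel, with a gain when both steps are long. Put
\[
\upsilon(n)=e^{-\Phi(|n|)/4},\qquad w(n)=(1+|n|)\upsilon(n),\qquad \ub(m)=\sum_{n\ge m}\upsilon(n).
\]

\begin{lemma}\label{le:dsp}
Assume \textup{(A2)}. Then $w$ decays faster than any power, and $\ub(m)\le Cw(m)$ for $m\ge1$. Let $p=w$ or $p=w^{1/3}$. Then $p(n+j)/p(n)\to1$ as $|n|\to\infty$, uniformly in $|j|\le|n|^{(1-\beta)/2}$. Moreover,
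\begin{equation}\label{eq:dsp}
\sum_{m:\ |m|\ge N,\ |n-m|\ge N}p(m)p(n-m)\le\tau(N)\,p(n),\qquad n\in\Z,\ N\ge0,
\end{equation}
where $\tau$ is finite and decays faster than any power.
\end{lemma}

\begin{proof}
The first two claims follow from $\upsilon(2u)/\upsilon(u)\to0$ by summing over dyadic blocks. The third follows from \eqref{eq:Phi}. Let $m_1\le m_2$ be the numbers $|m|$ and $|n-m|$ in increasing order. Since $\Phi(u)/u$ is non-increasing, \eqref{eq:Phi} gives
\[
\Phi(|n|)\le\Phi(m_1+m_2)\le\Phi(m_2)+\beta\Phi(m_1).
\]
Also $1+m_2\le(1+m_1)(1+|n|)$. Thus $w(m)w(n-m)\le w(n)(1+m_1)^2\upsilon(m_1)^{1-\beta}$. Each value of $m_1$ occurs at most four times in the sum, and \eqref{eq:dsp} follows.
\end{proof}

Power laws also have the DSP. Their small powers are not summable, however, so for them we shall implement the principle with operator norms, using the next lemma.

\subsection*{Cutting the line}
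We write $1_S$ for multiplication by the indicator of $S$. For an operator $X$ on $\ell^2(\Z)$, with values in some Hilbert space, the translate $X_a$ is defined by $X_a\delta_x=X\delta_{x-a}$.

\begin{lemma}\label{le:cut}
There are a Hilbert--Schmidt operator $A$ and an operator $W_+$ such that $W_+$ and $W=W_++W_+^*$ are contractions and
\[
1_{>a}T1_{\le a}=A_a^*W_+A_a,\qquad \|A_a\delta_x\|^2\le C(1+|x-a|)^{-r},\qquad a,x\in\Z.
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $\eta_j$ be the tent function with $\eta_j(2^j)=1$ which vanishes outside $(2^{j-1},2^{j+1})$. Put $t_j=t\eta_j$ and $\hat t_j(\theta)=\sum_nt_j(n)e^{-in\theta}$. Then $t=\sum_jt_j$ on $\{1,2,\dots\}$. Split the circle at $|\theta|=2^{-j}$ and use the Cauchy--Schwarz inequality and Parseval's identity. This gives
\[
\|\hat t_j\|_{L^1}\le C\big(2^{-j/2}\|t_j\|+2^{j/2}\|t_j(\cdot+1)-t_j\|\big)\le C2^{-jr}.
\]
In $\mathcal K=\bigoplus_jL^2(d\theta/2\pi)$ define, for $m,n\ge0$,
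\[
\xi_m=\big(|\hat t_j|^{1/2}e^{-im\theta}1_{\{2^{j+1}>m\}}\big)_j,\qquad
\zeta_n=\big(\hat t_j|\hat t_j|^{-1/2}e^{i(n+1)\theta}1_{\{2^{j+1}>n\}}\big)_j .
\]
Then $\langle\xi_m,\zeta_n\rangle=t(m+n+1)$, and $\|\xi_m\|^2=\|\zeta_m\|^2\le C(1+m)^{-r}$. On $\mathcal K\oplus\mathcal K$ take $A\delta_{1+m}=(\xi_m,0)$, $A\delta_{-n}=(0,\zeta_n)$ and $W_+(u,v)=(v,0)$.
\end{proof}

In particular, if $S\subset\Z$ has distance at least $d\ge1$ from $a$, then
\begin{equation}\label{eq:HS}
\|A_a1_S\|_{\HS}\le C\min\big\{d^{-\gamma},\ |S|^{1/2}d^{-r/2}\big\}.
\end{equation}

\subsection*{Resolvents and a priori bounds}
For $\La\subset\Z$ let $G_\La(z)$ be the resolvent of the restriction of $H$ to $\ell^2(\La)$, extended by zero. We write $G=G_\Z$. The kernels $G_\La(x,y)$ are symmetric. For $\La'\subset\La$,
\begin{equation}\label{eq:R1}
G_\La1_{\La'}=G_{\La'}-G_\La1_{\La\setminus\La'}TG_{\La'},\qquad
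1_{\La'}G_\La=G_{\La'}-G_{\La'}T1_{\La\setminus\La'}G_\La .
\end{equation}
Cut $\La$ at $b$ into $\La_-=\La\cap(-\infty,b]$ and $\La_+=\La\cap(b,\infty)$, and put $G^0=G_{\La_-}+G_{\La_+}$. Then
\begin{equation}\label{eq:R2}
G_\La=G^0-G^0A_b^*WA_bG_\La=G^0-G_\La A_b^*WA_bG^0 .
\end{equation}

We use the weak-$L^1$ estimate \cite[Lemma 3.1]{AENSS}. It says that for Hilbert--Schmidt operators $X,Y$ the limit $XG_\La(E+i0)Y^*$ exists in Hilbert--Schmidt norm for almost every $E$, and that
\begin{equation}\label{eq:weak}
\big|\{E:\|XG_\La(E+i0)Y^*\|_{\HS}>u\}\big|\le C\|X1_\La\|_{\HS}\|Y1_\La\|_{\HS}/u
\end{equation}
with a universal constant $C$. From now on all resolvents are taken at $E+i0$. Identities between them are derived for non-real $z$ and then passed to the limit.

\begin{definition}
A family $(Z_\alpha)$ of non-negative measurable functions of $(E,\omega)$ is \emph{tame} if there is $s\in(0,1]$ such that $\sup_\alpha\int_I\Ee Z_\alpha^s\,dE<\infty$ for all bounded intervals $I$.
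\end{definition}

The letter $Z$ denotes a member $Z\ge1$ of a tame family which is indexed by all non-random parameters present. It may change from line to line. By \eqref{eq:weak}, for non-random $X,Y,\La$,
\begin{equation}\label{eq:apriori}
\|XG_\La Y^*\|\le Z\,\|X1_\La\|_{\HS}\|Y1_\La\|_{\HS}.
\end{equation}
We shall use the following facts.
\begin{itemize}
\item[(T1)] Finite sums and products of tame families are tame. So is $\sum_{j\ge0}2^{-\eps j}Z_{\alpha,j}$ for $\eps>0$.
\item[(T2)] If $(Z_{k,j})_{0\le j\le k}$ is tame, then a.e.\ $\max_jZ_{k,j}=O(2^{\eps k})$ for every $\eps>0$.
\item[(T3)] If $(Z_x)_{x\ge1}$ is tame, or is a finite stationary sequence, then a.e.\ the set $\{x:Z_x>x^\eps\}$ has density zero for every $\eps>0$.
\end{itemize}
Fact (T1) follows from H\"older's inequality and the subadditivity of $u\mapsto u^s$, and (T2) from the Borel--Cantelli lemma. In (T3), tameness gives $\sum_xx^{-1}1_{\{Z_x>x^\eps\}}<\infty$ a.e., and Kronecker's lemma applies. In the stationary case use the ergodic theorem.

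\subsection*{Notation}
The potential is the coordinate process on a product space $(\Omega,\Pp)$. Unless stated otherwise, ``a.e.''\ refers to $dE\otimes\Pp$. Convergence in measure refers to the restriction of $dE\otimes\Pp$ to $I\times\Omega$, for each bounded interval $I$. Constants in $O(\cdot)$ may depend on $(E,\omega)$. Intervals of sites are intervals of integers. We write $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\langle\one,f\rangle=\sum_xf(x)$.

\section{Resolvent estimates at arbitrary disorder}\label{sec:res}

In this section we show that little is transmitted through a long interval, and we use this to construct the field $\chi$.

\subsection*{Transmission through an interval}
We start with a statement without a rate.

\begin{lemma}\label{le:soft}
If $X$ and $Y$ are Hilbert--Schmidt, then $\|XG_{(0,L]}Y_L^*\|\to0$ in measure as $L\to\infty$.
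\end{lemma}

\begin{proof}
Fix $x$. Replace $V(y)$ by an independent copy $V(y)+\lambda$, and let $\widetilde G$ be the new resolvent. The rank-one formula gives
\[
\lambda\,G(x,y)^2=\big(1+\lambda G(y,y)\big)\big(G(x,x)-\widetilde G(x,x)\big).
\]
The first factor on the right is tame. The function $G(x,x)$ can be approximated in measure by functions of $E$ and finitely many values of $V$, and resampling preserves the measure. So the second factor tends to zero in measure as $y\to\infty$. Given $(E,\omega)$, we have $|\lambda|\ge1/(4\|\varrho\|_\infty)$ with probability at least $1/2$. Hence $G(x,y)\to0$ in measure.

It follows that $\|XGY_L^*\|\to0$ in measure when $X=X1_{[-M,M]}$ and $Y=Y1_{[-M,M]}$. By \eqref{eq:apriori} this extends to all Hilbert--Schmidt $X$ and $Y$. Finally, \eqref{eq:R2} gives
\[
G_{(0,\infty)}=1_{>0}G+G_{(0,\infty)}A_0^*WA_0G,\qquad
G_{(0,L]}=G_{(0,\infty)}1_{\le L}+G_{(0,\infty)}A_L^*WA_LG_{(0,L]} .
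\]
Together with \eqref{eq:apriori}, the first identity yields the claim with $G_{(0,\infty)}$ in place of $G_{(0,L]}$, for all $X,Y$. The second identity then yields the claim itself.
\end{proof}

Define the \emph{transmission} through $(a,b]$ by $\vartheta(a,b)=\|A_aG_{(a,b]}A_b^*\|$. It depends only on the potential in $(a,b]$.

\begin{lemma}\label{le:SL}
Let $\La$ be an interval, possibly infinite, and let $d\ge1$. If $b-a\ge d$, $c-b\ge d$, and $\La$ is cut at $b$, then
\begin{equation}\label{eq:SL}
\|A_aG_\La A_c^*\|\le Z\big(\|A_aG_{\La_-}A_b^*\|\,\|A_bG_{\La_+}A_c^*\|+d^{-\gamma}\big).
\end{equation}
If $(p,q]\subset\La$ and $p-a,\ q-p,\ c-q\ge d$, then
\begin{equation}\label{eq:slab}
\|A_aG_\La A_c^*\|\le Z\big(\vartheta(p,q)+d^{-\gamma}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:HS} and \eqref{eq:apriori}, replacing $G_\La$ by $1_{\le b}G_\La1_{>b}$ changes $A_aG_\La A_c^*$ by at most $Zd^{-\gamma}$. By \eqref{eq:R2},
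\[
1_{\le b}G_\La1_{>b}=G_{\La_-}A_b^*\big(-W+WA_bG_\La A_b^*W\big)A_bG_{\La_+},
\]
and the bracket has tame norm. This proves \eqref{eq:SL}. For \eqref{eq:slab}, cut $\La$ at $p$, then cut $\La\cap(p,\infty)$ at $q$, and bound the other factors by \eqref{eq:apriori}.
\end{proof}

\begin{proposition}\label{pr:trans}
For every non-random sequence $(p_k)$ we have $\vartheta(p_k,p_k+2^k)=O(2^{-\gamma k/4})$ a.e.
\end{proposition}

\begin{proof}
Put $\bar\vartheta=\min\{\vartheta,1\}$, so that $\vartheta\le Z\bar\vartheta$. By \eqref{eq:SL},
\[
\vartheta(0,2^{k+1})\le Z_k\big(\bar\vartheta(0,2^k)\,\bar\vartheta(2^k,2^{k+1})+2^{-\gamma k}\big).
\]
Choose $s\in(0,1]$ such that $z_k(E)=\Ee Z_k^{4s}$ is bounded in $L^1(I)$ for each bounded $I$. Put $a_k(E)=\Ee\,\bar\vartheta(0,2^k)^s$ and $c=\gamma s/2$. For fixed $E$ the two transmissions are independent, identically distributed and at most $1$. H\"older's inequality with exponents $4$ and $4/3$ gives
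\[
a_{k+1}\le z_k\big(a_k^{3/2}+2^{-2ck}\big).
\]
Fix $I$ and $\theta>0$. Choose $\eps>0$ with $2^{1+c}\eps^{1/2}\sup_{i\ge0}(i+1)^22^{-ci/2}\le\theta$. By Lemma \ref{le:soft} there is $k_0$ such that $2^{-2ck_0}\le\eps^{3/2}$ and $|\{E\in I:a_{k_0}>\eps\}|\le\theta$. Outside a set of energies in $I$ of measure at most $C_I\theta$, we then have
\[
a_{k_0}\le\eps\qquad\text{and}\qquad z_{k_0+i}\le(i+1)^2/\theta\quad\text{for all } i\ge0 .
\]
At the remaining energies, $a_{k_0+i}\le\eps2^{-ci}$ implies
\[
a_{k_0+i+1}\le2\theta^{-1}(i+1)^2\eps^{3/2}2^{-3ci/2}\le\eps2^{-c(i+1)}.
\]
As $\theta$ is arbitrary, $a_k(E)\le C(E)2^{-ck}$ for almost every $E$. Stationarity, Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection*{Approximation by boxes}
Let $\La_k=[-2^k,2^k]$ and $G_k=G_{\La_k}$. The operator $D_kf=(A_{-2^k-1}f,A_{2^k}f)$ collects the two cuts of $\La_k$. With the contraction $U=W_+^*\oplus W_+$ we have $1_{\La_k^c}T1_{\La_k}=D_k^*UD_k1_{\La_k}$. So for $g$ supported in $\La_k$,
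\begin{equation}\label{eq:incr}
G_{k+1}g-G_kg=-G_{k+1}D_k^*UD_kG_kg .
\end{equation}
Any cut of $\La_k$ is at distance at least $2^{k-1}$ from any cut of $\La_{k-1}$. Apply \eqref{eq:slab} to the four pairs, with intervals $(p,q]$ of length $2^{k-3}$, and recall that $G_k$ is self-adjoint. Proposition \ref{pr:trans} and (T2) give
\begin{equation}\label{eq:annulus}
\|D_kG_kD_{k-1}^*\|=O(2^{-\gamma k/5})\quad\text{a.e.}
\end{equation}

\begin{proposition}\label{pr:leak}
Let $0<\sigma<\gamma$. There is an a.e.\ finite function $\Theta$ such that, for all $i\ge0$ and all non-random $g$ supported in $\La_i$,
\[
\sum_{k\ge i}2^{(\sigma+1/2)k}\|D_kG_kg\|\le\Theta\,Z\,2^{(\sigma+1/2)i}\|g\| .
\]
\end{proposition}

\begin{proof}
Denote the $k$th summand by $\ell_k$. Summing \eqref{eq:incr} gives $\ell_k\le b_k+\sum_{j=i}^{k-1}e_{kj}\ell_j$, where
\[
b_k=2^{(\sigma+1/2)k}\|D_kG_ig\|,\qquad e_{kj}=2^{(\sigma+1/2)(k-j)}\|D_kG_{j+1}D_j^*\| .
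\]
For $j\le k-2$, \eqref{eq:HS} gives $\|D_k1_{\La_{j+1}}\|_{\HS}\le C2^{j/2-kr/2}$. Hence $e_{kj}\le Z2^{-(\gamma-\sigma)k}$. For $j=k-1$ we use \eqref{eq:annulus}. By (T2) the numbers $e_k=\max_{j<k}e_{kj}$ are a.e.\ summable, and they do not depend on $i$ or $g$.

The partial sums $S_k=\sum_{j=i}^k\ell_j$ satisfy $S_k\le(1+e_k)S_{k-1}+b_k$. So $\sum_k\ell_k\le\Theta\sum_kb_k$ with $\Theta=\prod_k(1+e_k)$. Finally, $b_i\le Z2^{(\sigma+1/2)i}\|g\|$, and $b_k\le Z2^{i/2-(\gamma-\sigma)k}\|g\|$ for $k>i$. Now apply (T1).
\end{proof}

Both $1_{\La_{k+1}}$ and the functional $\langle\one,1_{\La_{k+1}}\,\cdot\,\rangle$ have Hilbert--Schmidt norm $|\La_{k+1}|^{1/2}$. Therefore \eqref{eq:incr} and \eqref{eq:apriori} give
\begin{equation}\label{eq:cauchy}
\|(G_{k+1}-G_k)g\|+|\langle\one,(G_{k+1}-G_k)g\rangle|\le Z_k2^{k/2}\|D_kG_kg\|,
\end{equation}
with $Z_k$ independent of $g$. Proposition \ref{pr:leak} and (T2) now show that the following holds a.e.\ for every finitely supported $g$. The vectors $G_kg$ converge in $\ell^2$ to a solution $\psi$ of $(H-E)\psi=g$, and the limit
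\[
\chi(g)=\lim_{k\to\infty}\langle\one,G_kg\rangle
\]
exists. Since $E$ is a.e.\ not an eigenvalue, the spectral theorem gives $\psi=\lim_{\eta\downarrow0}G(E+i\eta)g$. In particular,
\begin{equation}\label{eq:l2}
G(\cdot,0)\in\ell^2\ \text{is real},\qquad (H-E)G(\cdot,0)=\delta_0\qquad\text{a.e.}
\end{equation}
The same estimates give an a.e.\ finite $\Theta'$ such that, for non-random $g$ supported in $\La_i$,
\begin{equation}\label{eq:dom}
\sup_{k\ge i}|\langle\one,G_kg\rangle|\le\Theta'Z\,2^{(\sigma+1/2)i}\|g\| .
\end{equation}

\begin{definition}
The \emph{landscape field} is $\chi_x=\lim_{k\to\infty}\langle\one,G_{x+\La_k}\delta_x\rangle$, $x\in\Z$. For fixed $E$ it is a stationary ergodic sequence, and $\pi_E$ denotes the law of $\chi_0=\chi(\delta_0)$.
\end{definition}

\begin{proposition}\label{pr:nonzero}
We have $\chi_0\ne0$ a.e.
\end{proposition}

\begin{proof}
Put $g_i=1_{\La_i\setminus\La_{i-1}}T\delta_0$, with $\La_{-1}=\emptyset$. Then $\|g_i\|\le C2^{(1/2-r)i}$. The identity $G_k(H-E)\delta_0=\delta_0$ gives
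\[
1=(V(0)-E)\langle\one,G_k\delta_0\rangle+\sum_{i\le k}\langle\one,G_kg_i\rangle .
\]
By \eqref{eq:dom} the $i$th term is bounded by $\Theta'Z2^{(\sigma+1-r)i}$, which is a.e.\ summable in $i$. Dominated convergence yields
\[
1=(V(0)-E)\chi_0+\sum_i\chi(g_i).
\]
So a.e.\ on $\{\chi_0=0\}$ there is $y\ne0$ with $t(y)\ne0$ and $\chi(\delta_y)\ne0$.

Fix $y\ne0$ with $t(y)\neq0$. The function $z\mapsto G(0,y;z)$ is a difference of Herglotz functions, and it is asymptotic to $-t(y)z^{-2}$ at infinity. Its boundary values are therefore non-zero a.e. It remains to show that
\[
\mathcal N_y=\{\chi_0=0,\ G(0,y)\chi(\delta_y)\ne0\}
\]
is a null set. We include in $\mathcal N_y$ only points at which all the limits above exist. Suppose that $(E,\omega)$ and $(E,\tilde\omega)$ lie in $\mathcal N_y$ and differ only by $\widetilde V(y)-V(y)=\lambda$. For large $k$ the rank-one formula gives
\[
\big(1+\lambda G_k(y,y)\big)\langle\one,(\widetilde G_k-G_k)\delta_0\rangle=-\lambda\,G_k(y,0)\langle\one,G_k\delta_y\rangle .
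\]
The left-hand side tends to zero, so $\lambda=0$. Thus $\mathcal N_y$ meets every line in the direction of $V(y)$ at most once. By Fubini's theorem it is null.
\end{proof}

\section{Direct step asymptotics of the Green function}\label{sec:green}

\begin{theorem}\label{th:green}
Assume \textup{(A1)} or \textup{(A2)}, and \textup{(B)}. For a.e.\ $(E,\omega)$ all $\chi_x$ are finite and non-zero, and the following statements hold.
\begin{enumerate}[\upshape(a)]
\item There is a set $S\subset\Z$ of density zero such that
\[
G(0,x)=-t(x)\big(\chi_0\chi_x+o(1)\big)\qquad\text{as }|x|\to\infty,\ x\notin S .
\]
\item For every $\eps>0$ we have $|G(0,x)|\le|x|^{1+\eps}|t(x)|$ for all large $|x|$. Under \textup{(A1)}, moreover, $\sum_x|x|^{2q}G(0,x)^2<\infty$ for $0\le q<r-1$.
\end{enumerate}
\end{theorem}

The first assertion is Proposition \ref{pr:nonzero}. The rest of this section proves (a) and (b). By reflection invariance it suffices to consider large positive $x$.

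\subsection{The direct step}
Put $\psi_k=G_k\delta_0$ and $f_k=1_{\La_k^c}T\psi_k=D_k^*UD_k\psi_k$. Primes denote the same objects for the box $x+\La_k$ and the source $\delta_x$. If the two boxes are disjoint and contained in $\La$, then two applications of \eqref{eq:R1} give
\begin{equation}\label{eq:twobox}
G_\La(0,x)=-\langle\psi_k,T\psi_k'\rangle+\langle f_k,G_\La f_k'\rangle .
\end{equation}
The first term is the direct step from one box to the other. The second contains the remaining paths.

Fix $\sigma=15\gamma/16$. By Proposition \ref{pr:leak} and \eqref{eq:cauchy}, used with a slightly larger exponent,
\[
K_0=|\chi_0|+\sup_k\Big(\|\psi_k\|+2^{\sigma k}|\langle\one,\psi_k\rangle-\chi_0|+2^{(\sigma+1/2)k}\|D_k\psi_k\|\Big)
\]
is finite a.e. Let $K_x$ be the same quantity centred at $x$. These variables form a stationary sequence.

Let $h=h(x)$ be the largest integer with $2^h\le x^{(1-\beta)/4}$. By \eqref{eq:flat},
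\begin{equation}\label{eq:step}
\Big|\frac{\langle\psi_h,T\psi_h'\rangle}{t(x)}-\langle\one,\psi_h\rangle\langle\one,\psi_h'\rangle\Big|\le C2^hx^{\beta-1}\|\psi_h\|_1\|\psi_h'\|_1 .
\end{equation}
Since $\|\psi_h\|_1\le C2^{h/2}K_0$ and $\|\psi'_h\|_1\le C2^{h/2}K_x$, we get
\[
\Big|\frac{\langle\psi_h,T\psi_h'\rangle}{t(x)}-\chi_0\chi_x\Big|\le CK_0K_x\big(x^{-(1-\beta)/2}+2^{-\sigma h}\big).
\]
By (T3) the right-hand side tends to zero outside a set of density zero. For part (a) it remains to show that, outside such a set,
\begin{equation}\label{eq:rem}
R(x):=G(0,x)+\langle\psi_h,T\psi_h'\rangle=o(t(x)).
\end{equation}

\subsection{Power-law kernels}
Assume (A1).

\begin{proof}[Proof of \eqref{eq:rem}]
Choose $k$ with $2^k\le x/8<2^{k+1}$, and use \eqref{eq:twobox} with $\La=\Z$. The interval $(2\cdot2^k,3\cdot2^k]$ separates the cuts of $\La_k$ from those of $x+\La_k$. By \eqref{eq:slab} and Proposition \ref{pr:trans},
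\[
|\langle f_k,Gf_k'\rangle|\le\|D_kG{D_k'}^*\|\,\|D_k\psi_k\|\,\|D_k'\psi_k'\|
\le Z_xK_0K_x\,O\big(2^{-(\gamma/4+1+2\sigma)k}\big).
\]
Here $\gamma/4+1+2\sigma=r+\gamma/8$.

Next we shrink the boxes in the direct step from scale $k$ to scale $h$. Cut the line at $a=4\cdot2^k$, which is at distance at least $3\cdot 2^k$ from both boxes. For $j<k$, by \eqref{eq:incr}, \eqref{eq:HS} and \eqref{eq:apriori},
\[
\|A_a(\psi_{j+1}-\psi_j)\|\le Z_{x,j}\,2^{j/2}x^{-r/2}\|D_j\psi_j\|\le Z_{x,j}K_0\,x^{-r/2}2^{-\sigma j}.
\]
Also $\|A_a\psi_0\|\le CK_0x^{-r/2}$. Summing and using (T1), we obtain
\[
\|A_a(\psi_k-\psi_h)\|\le Z_xK_0x^{-r/2}2^{-\sigma h},\qquad \|A_a\psi_k\|+\|A_a\psi_h\|\le Z_xK_0x^{-r/2}.
\]
The primed vectors satisfy the same bounds with $K_x$ in place of $K_0$. Since $\langle\psi_j,T\psi_j'\rangle=\langle A_a\psi_j,W_+^*A_a\psi_j'\rangle$ for $j\le k$,
\[
|\langle\psi_k,T\psi_k'\rangle-\langle\psi_h,T\psi_h'\rangle|\le Z_xK_0K_x\,x^{-r}2^{-\sigma h}.
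\]
Altogether $|R(x)/t(x)|\le Z_xK_0K_x\,O(x^{-\gamma/8}+x^{-\sigma/4})$, and (T3) gives \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $y_k=\|D_k(\psi_k-\psi_{k-1})\|$. We have $\psi_{k+1}-\psi_k=-G_{k+1}f_k$ and
\[
f_k=1_{\La_k^c}D_{k-1}^*UD_{k-1}\psi_{k-1}+D_k^*UD_k(\psi_k-\psi_{k-1}).
\]
By \eqref{eq:HS}, $\|D_{k-1}1_{\La_k^c}\|_{\HS}\le C2^{-\gamma k}$. So for non-random $X$,
\begin{equation}\label{eq:X}
\|X(\psi_{k+1}-\psi_k)\|\le Z\|X\|_{\HS}2^{-\gamma k}\|D_{k-1}\psi_{k-1}\|+\|XG_{k+1}D_k^*\|\,y_k .
\end{equation}
Let $\eps>0$. Proposition \ref{pr:leak} gives $\|D_k\psi_k\|=O(2^{-(r/2-\eps)k})$. Take $X=D_{k+1}$ in \eqref{eq:X} and use \eqref{eq:annulus} and (T2):
\[
y_{k+1}\le O\big(2^{-(r-1/2-2\eps)k}\big)+O\big(2^{-\gamma k/5}\big)y_k .
\]
The coefficient of $y_k$ tends to zero, so $y_k=O(2^{-(r-1/2-2\eps)k})$. Now take $X=1_{\La_{k+1}}$. This gives $\|\psi_{k+1}-\psi_k\|=O(2^{-(r-1-3\eps)k})$. For small $\eps$ it follows that
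\[
\|1_{\La_k^c}G(\cdot,0)\|\le\sum_{j\ge k}\|\psi_{j+1}-\psi_j\|=O\big(2^{-(r-1-3\eps)k}\big).
\]
This implies both statements in (b).
\end{proof}

\subsection{Subexponential kernels}
Assume (A2). We now work at a fixed energy. We use the standard fractional moment bound \cite{AM}, \cite[Chapter 8]{AW15}: for $0<s<1$, finite $\La$ and every $E$,
\begin{equation}\label{eq:fm}
\Ee\big[\,|G_\La(x,y)|^s\,\big|\,V(z),\ z\ne x,y\,\big]\le C_s .
\end{equation}
We also need a reverse H\"older inequality. Let $F$ be an entry of a finite-volume resolvent, and let $\Ee_b$ denote integration over $V(b)$ alone. Then
\begin{equation}\label{eq:rh}
\big(\Ee_b|F|^{1/2}\big)^{1/2}\le C\,\Ee_b|F|^{1/4}.
\end{equation}
Indeed, by Cramer's rule $F=l_1/l_2$ with $l_1,l_2$ affine in $V(b)$. Let $\|l\|$ be the maximum of $|l|$ on the convex hull of the support of $\varrho$. For non-zero affine $l$ we have $\Pp(|l(V(b))|\le\eps\|l\|)\le C\eps$. Hence $\Ee_b|F|^{1/2}\le C(\|l_1\|/\|l_2\|)^{1/2}$ and $\Ee_b|F|^{1/4}\ge C^{-1}(\|l_1\|/\|l_2\|)^{1/4}$, which gives \eqref{eq:rh}.

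\begin{proposition}\label{pr:fm}
Let $g(n)=\sup\Ee|G_\La(y,y+n)|^{1/4}$, where the supremum is over all $y$ and all finite intervals $\La$. For almost every $E$ there is $C(E)$ such that $g\le C(E)w$.
\end{proposition}

\begin{proof}
The function $g$ is even, and it is bounded by \eqref{eq:fm}. Note that $|t|^{1/4}\le C\upsilon$.

\emph{Step 1: a renewal inequality.} Let $n>2L$, and let $\La$ be a finite interval containing $0$ and $n$. Put $\La'=\La\cap(-\infty,L]$ and $\La''=\La\cap(2L,\infty)$. By \eqref{eq:R1},
\[
G_\La(0,n)=-\sum_{u\le2L<v}G_\La(0,u)\,t(u-v)\,F_v,\qquad F_v=G_{\La''}(v,n).
\]
For $u\le L$ we integrate over $V(0)$ and $V(u)$, and get $\Ee|G_\La(0,u)F_v|^{1/4}\le Cg(n-v)$.

For $L<u\le2L$ we expand once more:
\[
G_\La(0,u)=-\sum_{a\le L<b}G_{\La'}(0,a)\,t(a-b)\,G_\La(b,u).
\]
The factor $G_{\La'}(0,a)$ is independent of $V(b)$, $V(u)$ and $F_v$, and $F_v$ does not depend on $V(u)$. Integrate over $V(b)$ and $V(u)$, using the Cauchy--Schwarz inequality, \eqref{eq:fm} and \eqref{eq:rh}. This gives
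\[
\Ee|G_\La(0,u)F_v|^{1/4}\le Cg(n-v)\sum_{a\le L}\Ee|G_{\La'}(0,a)|^{1/4}\,\ub(L+1-a).
\]
For $1\le a\le L$ we have $G_{\La'}(0,a)=-\sum_{c\le0<d}G_{\La'}(0,c)t(c-d)G_{(0,L]}(d,a)$. Integrating over $V(0)$ and $V(c)$, we see that the last sum over $a$ is at most $C\eps_L$, where
\[
\eps_L=\sum_{d,a=1}^L\ub(d)\,\Ee|G_{(0,L]}(d,a)|^{1/4}\,\ub(L+1-a)+\sum_{m>L}\ub(m).
\]
Consequently, for $n>2L$,
\begin{equation}\label{eq:renewal}
g(n)\le\sum_{v>2L}\kappa(v)g(n-v),\qquad \kappa(v)=C\ub(v-L)+C\eps_L\ub(v-2L).
\end{equation}
We have $\sum_v\kappa(v)\le C\eps_L$. By Lemma \ref{le:soft}, \eqref{eq:fm} and dominated convergence, $\int_I\eps_L\,dE\to0$ for bounded $I$. So for almost every $E$ we can fix $L$ with $\sum_v\kappa(v)\le1/8$. By Lemma \ref{le:dsp}, $\kappa\le C_Lw$.

\emph{Step 2: the DSP.} Choose $N$ with $C_L\tau(N)\le1/4$. For $\eps>0$ let $M_\eps=\sup_ng(n)/(w(n)+\eps)$, which is finite. Let $n$ be large, and split the sum in \eqref{eq:renewal} into three parts.
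\begin{itemize}
\item The terms with $|n-v|<N$ contribute at most $C'w(n)$.
\item The terms with $v<N$ contribute at most $M_\eps(2w(n)+\eps)/8$.
\item By \eqref{eq:dsp}, the other terms contribute at most $M_\eps(w(n)/4+\eps/8)$.
\end{itemize}
Neither $C'$ nor the threshold for $n$ depends on $\eps$. Hence $M_\eps\le C''+M_\eps/2$ with $C''$ independent of $\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rem} and \textup{(b)}]
Fix $E$ as in Proposition \ref{pr:fm}. Put $p=w^{1/3}$ and $N=2^h$. Use \eqref{eq:twobox} with $k=h$ and $\La=\La_j$. Each term of $\langle f_h,G_jf_h'\rangle$ contains three resolvent entries. We apply H\"older's inequality to these, and then \eqref{eq:dsp} to the sums over the two boxes. Letting $j\to\infty$ by Fatou's lemma, we obtain
\[
\Ee|R(x)|^{1/12}\le C\sum_{|b|>N,\ |b'-x|>N}p(b)\,p(b-b')\,p(b'-x).
\]
By \eqref{eq:dsp}, applied twice, the terms with $|b-x|\ge N/2$ contribute at most $C\tau(N/2)p(x)$. For the other terms $p(b)\le Cp(x)$, so they contribute at most $Cp(x)\sum_{|m|>N}p(m)$.

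Now $N$ grows like a power of $x$, and $p(x)\le Cx^{1/3}|t(x)|^{1/12}$. Therefore $\sum_x\Ee|R(x)/t(x)|^{1/12}<\infty$, where the sum is over large $x$. So \eqref{eq:rem} holds almost surely, with no exceptional set of sites.

For (b), \eqref{eq:step} and \eqref{eq:rem} give
\[
|G(0,x)|\le|t(x)|\big(C\|\psi_h\|_1\|\psi_h'\|_1+o(1)\big).
\]
Interpolating between Proposition \ref{pr:fm} and \eqref{eq:fm}, we get $\sup_h\Ee\|\psi_h\|_1^s<\infty$ for all $s<1$. By the Borel--Cantelli lemma, eventually $\|\psi_h\|_1\le2^{\eps h}$ and $\|\psi'_{h(x)}\|_1\le x^{1+\eps}$. Since $\eps$ is arbitrary, (b) follows.
\end{proof}

\section{Decay of eigenfunctions}\label{sec:eig}

We can now state the main result.

\begin{theorem}\label{th:main}
Assume \textup{(A1)} or \textup{(A2)}, and \textup{(B)}. Almost surely $H$ has simple pure point spectrum, and every real eigenfunction $\varphi$, with eigenvalue $E$, has the following properties.
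\begin{enumerate}[\upshape(a)]
\item We have $\pi_E(\{0\})=0$. There is $c_\varphi\ne0$ such that the empirical distribution of the numbers $\varphi(x)/(c_\varphi t(x))$, taken over $|x|\le N$ with $t(x)\ne0$, converges weakly to $\pi_E$ as $N\to\infty$. In particular, for every $\eps>0$ there is $M$ such that
\[
M^{-1}|t(x)|\le|\varphi(x)|\le M|t(x)|
\]
outside a set of upper density at most $\eps$.
\item For every $\eps>0$ we have $|\varphi(x)|\le|x|^{1+\eps}|t(x)|$ for all large $|x|$.
\item $\displaystyle\limsup_{x\to\infty}\frac{|\varphi(x)|}{x\,|t(x)|}>0$.
\end{enumerate}
Under \textup{(A1)}, the sum $\sum_x(1+|x|)^{2q}\varphi(x)^2$ is finite if, and only if, $q<r-1$.
\end{theorem}

\subsection{Resonant sites}
Part (c) needs one more ingredient. Let $G^{(x)}=G_{\Z\setminus\{x\}}$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
G(x,x)=\frac1{V(x)-\Sigma_x},\qquad G(y,x)=G(x,x)u_x(y),\qquad G(y,y)=G^{(x)}(y,y)+G(x,x)u_x(y)^2 .
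\end{equation}
Here $u_x=\delta_x-G^{(x)}T\delta_x$. The quantities $\Sigma_x$, $u_x$ and $G^{(x)}$ do not depend on $V(x)$. By \eqref{eq:l2}, a.e.\ $\Sigma_x$ is real and $u_x\in\ell^2$. Let $\mathcal D$ be the set of Lebesgue points of $\varrho$ at which $\varrho>0$.

\begin{proposition}\label{pr:res}
For a.e.\ $(E,\omega)$ with $\Sigma_0\in\mathcal D$ we have $\limsup_{x\to\infty}|G(0,x)|/(x|t(x)|)>0$.
\end{proposition}

\begin{proof}
Fix a typical $E$ with $\Pp(\Sigma_0\in\mathcal D)>0$. The other energies contribute a null set. Let $\mathcal L$ be the event that the upper limit is positive. There are $q,M_1>0$ and a Borel set $\mathcal D_0\subset\mathcal D$ such that
\[
p_0=\Pp\big(\Sigma_0\in\mathcal D_0,\ \|u_0\|^2\le M_1\big)>0
\]
and $\Pp(\eta/2\le|V(0)-v|\le\eta)\ge q\eta$ for all $v\in\mathcal D_0$ and $0<\eta\le q$. Put $M_2=16\|\varrho\|_\infty/p_0$.

Let $F$ be an event of positive probability which depends on finitely many sites. Let $k$ be large, and put $J_k=(2^k,2^{k+1}]$. For $x\in J_k$ let $m_x$ be the number of $y\in J_k\setminus\{x\}$ with $|G^{(x)}(y,y)|\ge2^{k-1}$. Consider the event
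\[
B_x=F\cap\big\{\Sigma_x\in\mathcal D_0,\ \|u_x\|^2\le M_1\big\}\cap\{m_x\le M_2\}\cap\{|u_x(0)|\ge c|t(x)|\},
\]
which does not depend on $V(x)$. We estimate its probability in three steps.
\begin{itemize}
\item By mixing, the intersection of the first two events has probability $p_0\Pp(F)+o(1)$ as $k\to\infty$.
\item Integrating over $V(y)$ gives $\Ee[m_x1_F]\le4\|\varrho\|_\infty\Pp(F)$. Hence $\Pp(F\cap\{m_x>M_2\})\le p_0\Pp(F)/4$.
\item We have $u_x(0)=G(0,x)/G(x,x)$. By Theorem \ref{th:green}(a) and the ergodic theorem, the upper density of $\{x>0:|u_x(0)|<c|t(x)|\}$ tends to zero almost surely as $c\to0$.
\end{itemize}
By Fatou's lemma we can therefore choose $c=c(F)>0$ so that $\sum_{x\in J_k}\Pp(B_x)\ge2^{k-1}p_0\Pp(F)$ for all large $k$.

Call $x\in J_k$ \emph{resonant} if $B_x$ occurs and $2^k\le|G(x,x)|\le2^{k+1}$. Let $\nu_k$ be the number of resonant sites. Integrating over $V(x)$ gives $\Ee\nu_k\ge qp_0\Pp(F)/2$.

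Suppose that $x$ and $y$ are resonant. By \eqref{eq:schur}, either $|G^{(x)}(y,y)|\ge2^{k-1}$ or $u_x(y)^2\ge1/4$. Thus $\nu_k\le M_2+4M_1$ always. It follows that
\[
\Pp(\nu_k\ge1)\ge p_1\Pp(F),\qquad p_1=\frac{qp_0}{2(M_2+4M_1)} .
\]
At a resonant site $|G(0,x)|\ge c2^k|t(x)|\ge cx|t(x)|/2$. So if $\nu_k\ge1$ for infinitely many $k$, then $\mathcal L\cap F$ occurs. Hence $\Pp(\mathcal L\cap F)\ge p_1\Pp(F)$. The constant $p_1$ does not depend on $F$, so this inequality extends to all events $F$. Taking $F=\mathcal L^c$ gives $\Pp(\mathcal L)=1$.
\end{proof}

\subsection{From the Green function to eigenfunctions}
We use two results of Simon and Wolff \cite{SW}. Let $H_0$ be self-adjoint, and let $\mu_\lambda$ be the spectral measure of $H_0+\lambda\langle\delta_0,\cdot\rangle\delta_0$ for the vector $\delta_0$. First, $\int\mu_\lambda(B)\,d\lambda=|B|$ for Borel sets $B$. Second, if $\int(s-E)^{-2}\mu_0(ds)<\infty$ for almost every $E$, then $\mu_\lambda$ is pure point for almost every $\lambda$.

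\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal N\subset\R\times\Omega$ be a Borel null set outside which the following hold: $E$ is not an eigenvalue; \eqref{eq:l2}, Theorem \ref{th:green} and Proposition \ref{pr:res} apply; $\pi_E(\{0\})=0$; and the empirical distributions of $(\chi_x)$ converge to $\pi_E$.

Obtain $\tilde\omega$ from $\omega$ by replacing $V(0)$ with an independent copy $\widetilde V(0)$. Tildes refer to $\tilde\omega$. Almost surely the section $\widetilde{\mathcal N}=\{E:(E,\tilde\omega)\in\mathcal N\}$ has Lebesgue measure zero. For $E\notin\widetilde{\mathcal N}$, the vector $\delta_0$ lies in the range of $\widetilde H-E$, which gives the integrability condition above for $H_0=\widetilde H$. Given $\tilde\omega$, the variable $V(0)$ has a density. So, almost surely, the spectral measure $\mu$ of $H$ for $\delta_0$ is pure point and satisfies $\mu(\widetilde{\mathcal N})=0$. By stationarity all $\delta_x$ have pure point spectral measures, and $H$ has pure point spectrum.

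Let $H\varphi=E\varphi$ with $\varphi(0)\ne0$. Then $\mu(\{E\})>0$, so $E\notin\widetilde{\mathcal N}$. We have
\[
(\widetilde H-E)\varphi=(\widetilde V(0)-V(0))\varphi(0)\delta_0,
\]
and $\widetilde H-E$ is injective. Therefore
\begin{equation}\label{eq:eig}
\varphi=(\widetilde V(0)-V(0))\,\varphi(0)\,\widetilde G(\cdot,0).
\end{equation}
This identity holds for every eigenvector with eigenvalue $E$, so $E$ is simple. Parts (a) and (b) follow from Theorem \ref{th:green}, with $c_\varphi=-(\widetilde V(0)-V(0))\varphi(0)\tilde\chi_0\ne0$.

Evaluating \eqref{eq:eig} at $0$ and using \eqref{eq:schur} gives $\widetilde\Sigma_0=V(0)$. Since $V(0)\in\mathcal D$ almost surely, part (c) follows from Proposition \ref{pr:res}. The last assertion of the theorem follows from Theorem \ref{th:green}(b) and part (c).

If $\varphi(0)=0$, apply the same argument at a site $x_0$ with $\varphi(x_0)\ne0$. There are only countably many sites, and $t(x-x_0)/t(x)\to1$ by \eqref{eq:flat}.
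\end{proof}

\section{Examples}\label{sec:ex}

In all examples the potential is $\lambda V$, where $\lambda\ne0$ is arbitrary and $V$ satisfies (B). Table \ref{tab} lists the conclusions of Theorem \ref{th:main}. The typical size is understood as in part (a).

\begin{table}[h]
\centering
\caption{Decay of eigenfunctions}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
hopping & typical size of $|\varphi(x)|$ & exact upper rate\\
\midrule
$|x|^{-r}$, $r>1$ & $|x|^{-r}$ & $\limsup\log|\varphi(x)|/\log|x|=1-r$\\
$(-\Delta)^\alpha$, $0<\alpha<1$ & $|x|^{-1-2\alpha}$ & $\limsup\log|\varphi(x)|/\log|x|=-2\alpha$\\
$e^{-\varkappa\log^\rho(1+|x|)}$, $\rho>1$ & $e^{-\varkappa\log^\rho(1+|x|)}$ & $\limsup\log|\varphi(x)|/\log^\rho|x|=-\varkappa$\\
$e^{-\varkappa|x|^\beta}$, $0<\beta<1$ & $e^{-\varkappa|x|^\beta}$ & $\limsup\log|\varphi(x)|/|x|^\beta=-\varkappa$\\
\bottomrule
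\end{tabular}
\end{table}

\subsection{Power laws and fractional Laplacians}
The kernel $|x|^{-r}$ clearly satisfies (A1). By \cite{CRSTV}, the kernel of the discrete fractional Laplacian is
\[
t(n)=-c_\alpha\,\frac{\Gamma(n-\alpha)}{\Gamma(n+1+\alpha)},\qquad n\ge1,
\]
with $c_\alpha>0$. Thus $|t(n)|\asymp n^{-1-2\alpha}$ and $t(n+1)/t(n)=(n-\alpha)/(n+1+\alpha)$, and (A1) holds with $r=1+2\alpha$. In particular, the eigenfunctions have finite mean square position exactly when $\alpha>1/2$.

\subsection{Subexponential kernels}
For $\varkappa>0$, assumption (A2) holds with $\Phi(u)=\varkappa\max\{1,u\}^\beta$. It also holds with $\Phi(u)=\varkappa\log^\rho(1+\max\{u,u_0\})$, if $u_0$ is large enough. The first family contains the kernel $e^{-\sqrt{|x|}}$ tested in \cite{YO}. For the second family, the table identifies the exact constant in the one-dimensional version of the bound in \cite{SWY}, for every disorder strength under (B).

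\end{document}
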